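\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}

\title{CHARGE ENHANCEMENT OF THE MINI BLACK HOLE CROSS SECTION ON A FAT BRANE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how electric charge changes the cross section for trapped surface formation in the ADD model, when the Maxwell field is confined to a {\it fat brane} and its own gravity is included. For bodies of charge $q$ and mass $m$, in every dimension $D\geq5$, the cross section grows with the squared collision energy $s$ as $(G_D^2\,s\,q^2/m)^{2/3}$. For neutral bodies, or for a Maxwell field that fills the bulk, it follows the black disk law $s^{1/(D-3)}$. Charge on the brane therefore enhances the cross section by an unbounded factor, whereas earlier estimates found a reduction. We prove matching upper and lower bounds for surfaces of any shape on the incoming shock fronts, and obtain the asymptotic coefficient and the dependence on the size of the surface. The results are classical, and apply to charges much larger than the elementary one.
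\end{abstract}

\maketitle

\section{Introduction}

In the model of Arkani-Hamed, Dimopoulos and Dvali (ADD) \cite{add}, gravity propagates in $D=4+n$ dimensions while matter and gauge fields stay on a 3-brane. Gravity then becomes strong far below the four dimensional Planck energy, and collisions may produce mini black holes (MBH) \cite{gt,dl}. The usual estimate of the cross section is the black disk $\sigma\sim\pi r_0^2$, where $r_0\propto s^{1/(2D-6)}$ is the gravitational radius of the collision. It is supported by the trapped surfaces found in colliding shock waves \cite{eg,kv,yn,yr}.

The influence of electric charge has been studied in two ways. Cara\c ca and Malheiro \cite{cm} put the horizon radius of the $D$-dimensional Reissner-Nordstr\"om solution into the black disk formula. They found a reduction, which exceeds ten percent near the maximal charge (see also \cite{arefeva}). Yoshino and Mann \cite{ym} collided two boosted Reissner-Nordstr\"om solutions head-on and found a critical charge above which their apparent horizon disappears. Gingrich \cite{gingrich} applied this condition to partons and obtained a suppression by one to four orders of magnitude. In these analyses charge lowers the cross section, and its effect fades at high energy. All of them use a Maxwell field that spreads through the bulk, and the confinement of the field to the brane is left as an open problem in \cite{cm,ym,gingrich} (see also \cite{sampaio}).

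In this paper we include the confinement and the gravity of the field, at arbitrary impact parameter $b$, and we find the opposite behavior. A confined Coulomb field keeps its slow four dimensional decay, and its energy lies in a thin sheet. When the core of one body crosses the boosted field of the other, the two form a trapped surface, even for $b\gg r_0$. For identical bodies the cross section for trapped surfaces on the incoming shock fronts is
\begin{equation}\label{main}
\sigma=\bigl(1+o(1)\bigr)\,\pi\left(\kappa\,\frac{G_D^2\,s\,q^2}{m}\right)^{2/3},\qquad s\to\infty ,
\end{equation}
in every dimension $D\geq5$. The constant $\kappa>0$ depends on the profiles of the body and of the brane, and is determined below.

The trapped surface equations that we use are those of Penrose, Eardley and Giddings \cite{eg}. The closest earlier construction is due to Kohlprath and Veneziano \cite{kv}, who trapped a narrow beam against a coaxial wide homogeneous one. Viewing a boosted Coulomb field as a pulse of radiation is the classical idea of Fermi, Weizs\"acker and Williams, and our comparison arguments are of the kind used in Bernoulli free boundary problems. What is new is the law (\ref{main}), its dependence on the size of the surface, and the upper bounds that show it to be sharp.

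\section{Shock waves on a fat brane}

\subsection{The source}

Let $z$ be the collision axis. We write the $n+2$ transverse coordinates as $X=(x,y)$, with $x\in\mathbb R^2$ along the brane and $y\in\mathbb R^n$ across it, $n\geq1$. As usual, we neglect the brane tension and the compactification. The area of the unit sphere in $\mathbb R^{n+2}$ is denoted by $\omega$.

Consider a weakly gravitating static body of mass $m$ and charge $q$. Boost it along $z$ with Lorentz factor $\gamma$ and take the lightlike limit of \cite{ls}, keeping fixed $p=\gamma m$, $q^2/m$ and the shape of the body. Only the component $T_{uu}=p\,\rho(X)\,\delta(u)$ of the stress tensor survives, where $u=t-z$ and
\begin{equation}
\rho(X)=\frac1m\int (T_{00}+T_{zz})\,dz
\end{equation}
is computed in the rest frame, field included. The null energy condition gives $\rho\geq0$. The stresses of a static system integrate to zero, so $\int\rho\,dX=1$.

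On a fat brane the Maxwell Lagrangian is weighted by a profile $g(y)\geq0$ with $\int g\,dy=1$. At distances larger than the thickness of the brane only the zero mode is left, and it is the four dimensional Coulomb field. In Gaussian units $T_{00}+T_{zz}=g(y)E_\perp^2/4\pi$, so that
\begin{equation}\label{tail}
\rho\simeq\frac{g(y)}{4\pi m}\int\frac{q^2|x|^2\,dz}{(|x|^2+z^2)^3}=\frac{\ell\,g(y)}{|x|^3},\qquad \ell=\frac{3q^2}{32\,m}.
\end{equation}
A Maxwell field in the bulk would give instead $\rho\propto|X|^{-(2n+3)}$ \cite{ym}.

We need no other information about the bodies. For $i=1,2$ we assume that $\rho_i$ and $g$ are smooth and non-negative, and that there is a length $R$ with the following properties.
\begin{itemize}
\item[(H1)] $\int\rho_i\,dX=1$, and at least half of this integral comes from the core $|X|\leq R$.
\item[(H2)] $\rho_i$ and $g$ vanish for $|y|>R$. For $|x|\geq R$ we have $\rho_i=\ell_i\,g(y)|x|^{-3}(1+\eta_i)$, where $|\eta_i|\leq1/2$ and $\eta_i\to0$ uniformly as $|x|\to\infty$.
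\end{itemize}
Here $\ell_i=3q_i^2/32m_i$, which is zero for a neutral body. From now on $\ell=\max(\ell_1,\ell_2)$.

In the center of mass frame each body has energy $p=\sqrt s/2$. The centers $X_i=(x_i,0)$ are a distance $b$ apart. We define
\begin{equation}\label{phi}
r_0^{\,n+1}=\frac{8\pi G_Dp}{\omega},\qquad f_i(X)=\omega\,r_0^{\,n+1}\rho_i(X-X_i),\qquad
\varphi_i(X)=\frac1{n\omega}\int\frac{f_i(X')\,dX'}{|X-X'|^n},
\end{equation}
so that $-\Delta\varphi_i=f_i$. Einstein's equations are linear for a plane-fronted wave, and with $v=t+z$ the metric
\begin{equation}
ds^2=-du\,dv+dX^2+2\varphi_1(X)\,\delta(u)\,du^2
\end{equation}
solves them exactly for the first source \cite{eg,kv}. The gravity of the confined field is thus fully included. The second wave has $u$ and $v$ exchanged, and by causality the two waves superpose outside the region $u>0$, $v>0$.

\subsection{The trapping condition}

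By a domain $\Omega\subset\mathbb R^{n+2}$ we mean a bounded connected open set with smooth boundary, of any topology. Let $U_1,U_2\in C^2(\overline\Omega)$ be positive in $\Omega$ and zero on $\partial\Omega$. In coordinates that are continuous across the shocks, they define a closed surface made of two pieces,
\[
S_1:\ u=0^+,\ v=-2U_1(X),\qquad\qquad S_2:\ v=0^+,\ u=-2U_2(X).
\]
The outer null normal of $S_1$ is $(k^u,k^v,k^X)=(1,|\nabla U_1|^2,-\nabla U_1)$ and its expansion is $\Delta(\varphi_1-U_1)$. The other null normal is tangent to the shock and has zero expansion \cite{eg,kv}. The same holds for $S_2$. Hence the expansions are non-positive, and the outer null direction is continuous, exactly when
\begin{equation}\label{penrose}
-\Delta U_i\leq f_i\ \ \mbox{in }\Omega,\qquad |\nabla U_1||\nabla U_2|=1\ \ \mbox{on }\partial\Omega .
\end{equation}
We then say that $\Omega$ carries a {\it Penrose surface}. This class contains the marginal surfaces of the type used in \cite{eg,kv,yn}. Under cosmic censorship, such a surface lies inside a black hole. For a construction of similar two-piece surfaces in smooth vacuum spacetimes, see \cite{li}.

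We measure the size of the surface by its {\it height} $\max_{\overline\Omega}|y|$, the distance that it reaches into the bulk. The cross section $\sigma(r)$ is the area of the set of vectors $x_2-x_1\in\mathbb R^2$ for which there is a Penrose surface of height at least $r$. The total cross section is $\sigma=\sigma(0)$.

For a source $f\geq0$, let $w$ solve $-\Delta w=f$ in $\Omega$ with $w=0$ on $\partial\Omega$. Its flux at a point $P\in\partial\Omega$ is
\begin{equation}
F_\Omega[f](P)=|\nabla w(P)|=\int_\Omega K_\Omega(X,P)f(X)\,dX ,
\end{equation}
where $K_\Omega$ is the Poisson kernel. We use the following standard facts \cite{gilbarg}. The function $K_\Omega(\cdot,P)$ is positive and harmonic in $\Omega$, and vanishes on $\partial\Omega\setminus\{P\}$. The total flux through $\partial\Omega$ is $\int_\Omega f$. For the ball $B_t$ of radius $t$ about the origin,
\begin{equation}\label{ball}
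K_{B_t}(X,P)=\frac{t^2-|X|^2}{\omega\,t\,|X-P|^{n+2}} .
\end{equation}
If $\Omega$ lies on one side of a hyperplane through $P$, comparison with the Green function of the half-space gives
\begin{equation}\label{half}
K_\Omega(X,P)\leq\frac{2}{\omega\,|X-P|^{n+1}} .
\end{equation}

\begin{lemma}\label{crit}
Let $a_i=F_\Omega[f_i]$. If $\Omega$ carries a Penrose surface, then $a_1a_2\geq1$ on $\partial\Omega$. If $a_1a_2>1$ on $\partial\Omega$, then $\Omega$ carries a Penrose surface.
\end{lemma}

\pf Let $w_i$ be the solution with source $f_i$. If (\ref{penrose}) holds, the maximum principle gives $U_i\leq w_i$. Hence $|\nabla U_i|\leq a_i$ on $\partial\Omega$, which proves the first claim.

For the converse, choose a smooth function $0<\lambda<1$ on $\overline\Omega$ that equals $1-1/(a_1a_2)$ on $\partial\Omega$. Put
\[
\psi=\lambda w_1,\qquad \chi(\tau)=\int_0^\tau(1-\tau')_+^3\,d\tau',\qquad U_1=w_1-\epsilon\,\chi(\psi/\epsilon),\qquad U_2=w_2 .
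\]
Then $U_1\geq(1-\lambda)w_1>0$ in $\Omega$, and $|\nabla U_1|=(1-\lambda)a_1=1/a_2$ on $\partial\Omega$. Since $\chi''\leq-3\chi'$,
\[
\Delta\bigl[\epsilon\,\chi(\psi/\epsilon)\bigr]\leq\chi'(\psi/\epsilon)\left(\Delta\psi-3|\nabla\psi|^2/\epsilon\right).
\]
The right side vanishes outside the collar $\psi<\epsilon$. For small $\epsilon$, $|\nabla\psi|$ is bounded below in this collar, so the right side is non-positive. Therefore $-\Delta U_1\leq f_1$.\epf

\section{Charge influence on the cross section}

\subsection{Bounds at finite energy}

The charge introduces a second range of impact parameters, besides $r_0$:
\begin{equation}\label{bq}
b_q(r)=\left(\frac{\ell\,r_0^{\,2n+2}}{r^{2n}}\right)^{1/3}.
\end{equation}

\begin{theorem}\label{finite}
Assume (H1) and (H2). Let $N=2(n+1)$ and $2NR\leq r\leq r_0/(3N)$.

(a) If $b\leq\max\{r_0/(3N),\ (5N)^{-2/3}b_q(r)\}$, a ball of radius at least $r$ carries a Penrose surface.

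(b) If there is a Penrose surface of height at least $r$, then $b\leq\max\{(39+3n)\,r_0,\ 38\,b_q(r)\}$.

\noindent Hence, with positive constants $c_n$ and $C_n$ that depend only on $n$,
\begin{equation}\label{twosided}
c_n\bigl[r_0^2+b_q(r)^2\bigr]\leq\sigma(r)\leq C_n\bigl[r_0^2+b_q(r)^2\bigr].
\end{equation}
\end{theorem}

\noindent{\it Proof of (a).} For $|X|\leq t/N$, equation (\ref{ball}) gives
\[
\omega\,t^{n+1}K_{B_t}(X,P)\geq\frac{1-1/N}{(1+1/N)^{n+1}}\geq\frac34\,e^{-1/2}>\frac25 .
\]
Thus on any ball of radius $t$ we have
\begin{equation}\label{low}
a_i\geq\tfrac25\,(r_0/t)^{n+1}\mu_i ,
\end{equation}
where $\mu_i$ is the fraction of the energy of body $i$ that lies in the concentric ball of radius $t/N$.

If $b\leq r_0/(3N)$, take $t=r_0/3$ and center the ball midway between the bodies. Since $b/2+R\leq t/N$, both $\mu_i$ are at least $1/2$. Then $a_i\geq3^{n+1}/5>1$, and Lemma \ref{crit} applies.

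Otherwise $b>r$. Label the bodies so that $\ell_2=\ell$, and take the ball of radius $r$ about $X_1$. Again $\mu_1\geq1/2$. In the inner ball we have $R\leq|x-x_2|\leq5b/4$, and each of its slices at fixed $|y|\leq R$ has area at least $3\pi r^2/(4N^2)$. By (H2),
\[
\mu_2\geq\frac\ell2\left(\frac4{5b}\right)^3\frac{3\pi r^2}{4N^2}>\frac{\ell r^2}{2N^2b^3}.
\]
Equation (\ref{low}) now gives $a_1a_2>b_q^3/(25N^2b^3)\geq1$, and Lemma \ref{crit} applies again.

\medskip
\noindent{\it Proof of (b).} Let $\Omega$ have height $t\geq r$, attained at $P=(x_P,y_P)$, and take the $y^1$ axis along $y_P$. Then $\Omega$ lies in the slab $|y^1|<t$, and (\ref{half}) holds at $P$. We claim that
\begin{equation}\label{decay}
K_\Omega(X,P)\leq\frac{4}{\omega\,t^{n+1}}\min\left\{1,\ e^{1-|x-x_P|/t}\right\}\qquad\mbox{for }X\in\Omega,\ |y|\leq R .
\end{equation}
For $|x-x_P|\leq t$ this follows from (\ref{half}), because $|X-P|\geq t-R$ and $(1-R/t)^{n+1}\geq1/2$. For $|x-x_P|>t$, let $\xi$ be the coordinate measured from $x_P$ in the direction of $x-x_P$. On $\Omega\cap\{\xi>t\}$ compare $K_\Omega(\cdot,P)$ with the harmonic function
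\[
\frac{4}{\omega\,t^{n+1}}\;e^{1-\xi/t}\cos(y^1/t).
\]
This function is positive on $\overline\Omega$. On the face $\xi=t$ it exceeds the bound (\ref{half}), because $\cos1>1/2$. On the rest of the boundary the kernel vanishes. The maximum principle gives (\ref{decay}).

In particular $a_i(P)\leq4(r_0/t)^{n+1}$, and $a_1a_2\geq1$ forces $t\leq2r_0$. We may assume $b\geq4R$. One of the centers, say the second, has $|x_2-x_P|\geq b/2$. We split the integral for $a_2(P)$ at $|x-x_P|=b/4$. In the outer part the exponential in (\ref{decay}) is at most $e^{1-b/4t}$. In the inner part $|x-x_2|\geq b/4$, so $\int\rho_2\,dy\leq96\,\ell/b^3$, while $\int e^{1-|x|/t}d^2x=2\pi e\,t^2$. Therefore
\[
1\leq a_1(P)\,a_2(P)\leq16e\left(\frac{r_0}{t}\right)^{N}\left[e^{-b/4t}+\frac{192\pi\,\ell\,t^2}{b^3}\right].
\]
One of the two terms on the right is at least $1/2$. If it is the first, then, using $t\ln(r_0/t)\leq r_0/e$,
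\[
b\leq4t\ln(32e)+4Nt\ln(r_0/t)\leq(36+3N/2)\,r_0=(39+3n)\,r_0 .
\]
If it is the second, then $b^3\leq6144\,\pi e\,b_q(t)^3\leq38^3\,b_q(r)^3$.\epf

The first term in (\ref{twosided}) is the black disk. The second is due to the charge, and it dominates for $r\ll r_0(\ell/r_0)^{1/2n}$. It does not depend on the signs of the charges, and it is present even if one body is neutral or the total charge is zero. It also does not depend on the structure of the cores or on the thickness of the brane.

\subsection{The high energy limit}

To find the exact coefficient we need two facts about arbitrary domains. The first is that, at large $b$, a trapped domain cannot join the two bodies.

\begin{lemma}\label{local}
Let $\varphi=\varphi_1+\varphi_2$, and let $Z$ be the union of the closed balls of radius $L$ about $X_1$ and $X_2$. Suppose that $|\nabla\varphi|<1$ and $\varphi\leq L$ outside $Z$, and that $b>18L$. Then every domain that carries a Penrose surface lies within distance $9L$ of one of the centers.
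\end{lemma}

\pf Let $w=w_1+w_2$, with $w_i$ as in Lemma \ref{crit}. On $\partial\Omega$ we have $|\nabla w|=a_1+a_2\geq2$. Let $h$ be harmonic on $\mathbb R^{n+2}$, with $|\nabla h|\leq1$ on $\overline\Omega$. The function $\varphi+h-w$ is harmonic in $\Omega$, so it takes its minimum at a point $P\in\partial\Omega$. Its inward derivative at $P$ is non-negative, which requires $|\nabla\varphi(P)|\geq1$. Hence $P\in Z$. For $X\in\overline\Omega\setminus Z$ we obtain
\[
h(X)+L\geq(\varphi+h-w)(X)\geq\varphi(P)+h(P)\geq\min_Zh ,
\]
and therefore
\begin{equation}\label{minh}
h\geq\min_Zh-L\qquad\mbox{on }\overline\Omega .
\end{equation}

Applying (\ref{minh}) to all linear functions of unit slope shows that $\Omega$ lies within $2L$ of the segment $X_1X_2$. Now put the origin at the midpoint of this segment, and let $\zeta$ be the coordinate along it. The function $h=[\zeta^2-(y^1)^2]/2b$ is harmonic, and $|\nabla h|\leq|X|/b\leq1$ on $\overline\Omega$. On $Z$ we have $2b\,h\geq b^2/4-bL-L^2$. So (\ref{minh}) gives $\zeta^2\geq b^2/4-4bL$ on $\Omega$, which implies $|\zeta|\geq b/2-8L$. Every point of $\Omega$ is thus within $\sqrt{68}\,L<9L$ of a center. The two balls of radius $9L$ are disjoint and $\Omega$ is connected.\epf

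Let us estimate $L$ when $\rho_i\leq C(1+|X|)^{-k}$ with $k\geq3$. Here and below, $C$ denotes constants independent of $s$ and $b$. At distance $t\geq1$ from $X_i$, split the integral (\ref{phi}) at $|X'-X|=t/2$. Using $\int\rho_i=1$ in the outer part and $\rho_i\leq Ct^{-k}$ in the inner part, we find
\[
\varphi_i\leq C\,r_0^{\,n+1}\bigl(t^{-n}+t^{2-k}\bigr),\qquad|\nabla\varphi_i|\leq C\,r_0^{\,n+1}\bigl(t^{-n-1}+t^{1-k}\bigr).
\]
For large $s$ the conditions on $\varphi$ in Lemma \ref{local} therefore hold with
\begin{equation}\label{L}
L=C\,r_0^{(n+1)/2}\propto s^{1/4}\quad\mbox{if }k=3,\qquad\qquad L=C\,r_0\quad\mbox{if }k\geq n+2 .
\end{equation}

The second fact is an isoperimetric bound. Let $M_i(t)$ be the largest integral of $\rho_i$ over a set with the volume of $B_t$. Since $\rho_i$ is bounded, $M_i(t)\leq\min\{1,Ct^{n+2}\}$, and $\sup_tM_i(t)/t^n$ is finite.

\begin{lemma}\label{iso}
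For every domain $\Omega$ and every source $0\leq j\leq j_0$,
\begin{equation}
\min_{\partial\Omega}F_\Omega[\rho_i]\,F_\Omega[j]\leq\frac{j_0}{(n+2)\,\omega}\;\sup_t\frac{M_i(t)}{t^n}.
\end{equation}
\end{lemma}

\pf Let $\Omega$ have the volume of $B_t$, and call the minimum $J$. By the Cauchy-Schwarz inequality and the formula for the total flux,
\[
J\,|\partial\Omega|^2\leq\oint F_\Omega[\rho_i]\oint F_\Omega[j]\leq M_i(t)\,j_0\,\frac{\omega\,t^{n+2}}{n+2}.
\]
The isoperimetric inequality $|\partial\Omega|\geq\omega t^{n+1}$ completes the proof.\epf

Regard $g(y)$ as a source on $\mathbb R^{n+2}$ that is uniform along the brane, and define
\begin{equation}\label{Lambda}
\Lambda_i(r)=\omega^2\sup_\Omega\ \min_{\partial\Omega}F_\Omega[\rho_i]\,F_\Omega[g],
\end{equation}
where the supremum is over domains of height at least $r$. This number does not depend on $s$ or $b$. It is finite by Lemma \ref{iso}, and a large ball shows that it is positive.

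\begin{theorem}\label{limit}
Assume (H1), (H2) and $\ell>0$, and fix $r\geq0$. As $s\to\infty$,
\begin{equation}\label{asym}
\sigma(r)=\bigl(1+o(1)\bigr)\,\pi b_*^2,\qquad b_*^3=r_0^{\,2n+2}\max\{\ell_2\Lambda_1(r),\ \ell_1\Lambda_2(r)\}.
\end{equation}
\end{theorem}

\pf Fix a small $\delta>0$, and label the bodies so that the maximum is $\ell_2\Lambda_1$. Choose a domain that attains $(1-\delta)\Lambda_1$ in (\ref{Lambda}), and translate it by $X_1$. By (H2) there is a $b_0$, independent of $s$, such that $\rho_2(X-X_2)\geq(1-\delta)\ell_2\,g(y)/b^3$ on this domain for $b\geq b_0$. Then $a_1a_2\geq(1-\delta)^2b_*^3/b^3$. By Lemma \ref{crit}, a Penrose surface exists for $b_0\leq b\leq(1-\delta)b_*$.

Conversely, let $\Omega$ carry a Penrose surface of height at least $r$. Take $L\propto s^{1/4}$ from (\ref{L}), and suppose that $b>18L$. By Lemma \ref{local}, $\Omega$ lies within $9L$ of one center $X_i$. Let $X_j$ be the other. For large $s$, (H2) gives $\rho_j(X-X_j)\leq(1+\delta)\ell_j\,g(y)/(b-9L)^3$ on $\Omega$. Hence
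\[
1\leq\min_{\partial\Omega}a_1a_2\leq\frac{(1+\delta)\,r_0^{\,2n+2}\,\ell_j\Lambda_i(r)}{(b-9L)^3}\leq\frac{(1+\delta)\,b_*^3}{(b-9L)^3}.
\]
In all cases $b\leq18L+(1+\delta)b_*$. Since $b_*\propto s^{1/3}$, both $L$ and $b_0$ are $o(b_*)$, and $\delta$ is arbitrary.\epf

We have $\omega r_0^{\,n+1}=4\pi G_D\sqrt s$. For identical bodies, (\ref{asym}) is therefore the law (\ref{main}), with $\kappa=3\pi^2\Lambda(0)/2\omega^2$.

The same two lemmas show that the effect requires both the charge and its confinement.

\begin{theorem}\label{bulk}
Assume (H1), and replace (H2) by $\rho_i\leq C(1+|X|)^{-(2n+3)}$. This covers neutral bodies, and charged bodies whose field fills the bulk. Then $\sigma/r_0^2$ stays between two positive constants as $s\to\infty$.
\end{theorem}

\pf The first construction in the proof of Theorem \ref{finite}(a) uses only (H1), and gives the lower bound. For the upper bound take $L=Cr_0$ from (\ref{L}), and suppose that a Penrose surface exists with $b>18L$. By Lemma \ref{local} its domain lies within $9L$ of one center. There the profile of the other body is at most $C(b/2)^{-(2n+3)}$. Lemmas \ref{crit} and \ref{iso} then give $1\leq Cr_0^{\,2n+2}b^{-(2n+3)}\leq C/r_0$, which is false for large $s$.\epf

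\subsection{The coefficient}

With $g_0=\max g$, Lemma \ref{iso} gives
\begin{equation}\label{round}
\Lambda_i(0)\leq\frac{\omega\,g_0}{n+2}\;\sup_t\frac{M_i(t)}{t^n}.
\end{equation}
This is an equality for a round core inside the flat part of the brane. More precisely, suppose that the supremum is attained at a radius $t$ such that $\int_{B_t}\rho_i=M_i(t)$, and that on $B_t$ the profile $\rho_i$ is spherically symmetric and $g=g_0$. Gauss's law gives $F_{B_t}[\rho_i]=M_i(t)/\omega t^{n+1}$ and $F_{B_t}[g]=g_0t/(n+2)$, so this ball attains the bound. For two such identical bodies,
\begin{equation}
\kappa=\frac{3\pi^2g_0}{2(n+2)\,\omega}\;\max_t\frac{M(t)}{t^n}.
\end{equation}

For surfaces much larger than the bodies we can bound the coefficient without knowing the profiles:
\begin{equation}\label{univ}
c_-\leq\liminf_{r\to\infty}r^{2n}\Lambda_i(r)\leq\limsup_{r\to\infty}r^{2n}\Lambda_i(r)\leq c_+,\qquad
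c_-=\pi\int_0^1\frac{(1-\tau)\,d\tau}{(1+\tau)^{1+n/2}},\qquad c_+=\frac{4\pi}n .
\end{equation}

For the lower bound take $\Omega=B_r$. A fraction $1-o(1)$ of $\rho_i$ lies in $|X|\leq\sqrt{rR}$, so (\ref{ball}) gives $F_{B_r}[\rho_i]\geq(1-o(1))/\omega r^{n+1}$. For $|y|\leq R$, the mean of $|X-P|^2$ over the direction of $x$ is at most $(r+R)^2+|x|^2$. By Jensen's inequality,
\[
F_{B_r}[g]\geq\frac1{\omega r}\int_{|x|^2\leq r^2-R^2}\frac{(r^2-R^2-|x|^2)\,d^2x}{[(r+R)^2+|x|^2]^{1+n/2}}=\frac{c_--o(1)}{\omega\,r^{n-1}} .
\]

For the upper bound let $\Omega$ have height $t\geq r$, attained at $P$. Equation (\ref{half}) gives $F_\Omega[\rho_i](P)\leq2/[\omega(t-R)^{n+1}]$. By the maximum principle, the solution with source $g$ on $\Omega$ is at most the $x$-independent solution on the cylinder $|y|<t$, and both vanish at $P$. The unit sphere in $\mathbb R^n$ has area $n\omega/2\pi$, so the Poisson kernel of the $n$-dimensional ball gives
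\[
F_\Omega[g](P)\leq\frac{2\pi}{n\omega}\,\frac{1+R/t}{(t-R)^{n-1}} .
\]
Thus $\Lambda_i(r)\leq c_+(1+R/r)/(r-R)^{2n}$, which proves (\ref{univ}).

It follows that, in the limit of high energy and then of large $r/R$, the ratio $b_*/b_q(r)$ lies between $c_-^{1/3}$ and $c_+^{1/3}$. Table \ref{tab} lists these constants, together with the exponent $\nu=2/3-1/(D-3)$ of the enhancement $\sigma/\pi r_0^2\propto s^\nu$.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c|c|c|c}\hline
 &D=5&D=6&D=7&D=8&D=9&D=10&D=11\\\hline
$\nu$&1/6&1/3&5/12&7/15&1/2&11/21&13/24\\
$c_-$&1.07&0.96&0.86&0.78&0.71&0.65&0.60\\
$c_+$&12.57&6.29&4.19&3.15&2.52&2.10&1.80\\\hline
\end{tabular}
\caption{Exponent of the enhancement over the black disk, and the constants in (\ref{univ}), rounded outwards.}
\label{tab}
\end{table}

The table shows that the enhancement grows with the number of dimensions. It also shows that (\ref{univ}) fixes the maximal impact parameter within a factor $2.3$ for $D=5$, and within a factor $1.5$ for $D=11$.

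The surface over a ball of radius $r$ has area $2\omega r^{n+2}/(n+2)$. Under cosmic censorship, the area theorem then bounds the black hole mass below by a constant times $r^{n+1}/G_D$ \cite{eg,yr}. In the range of Theorem \ref{finite}, the cross section for producing a black hole heavier than $M$ is therefore at least a constant times $s^{2/3}M^{-4n/(3n+3)}$. The additional black holes are light compared with $\sqrt s$, and the surface around one core is formed with only a small part of the Coulomb field of the other body.

\section{Conclusion}

When the Maxwell field is confined to the brane and is allowed to gravitate, electric charge raises the classical trapped surface cross section from $s^{1/(D-3)}$ to $s^{2/3}$, in every dimension $D\geq5$. The reduction found in \cite{cm,ym,gingrich} concerns a horizon that surrounds both bodies. At high energy such surfaces still give a term of order $r_0^2$, but the total is dominated by distant collisions, which a bulk Maxwell field does not turn into Penrose surfaces.

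The theorems hold for the shock wave geometry of Section II. The upper bounds concern the incoming shock fronts only, and do not exclude trapped surfaces on later slices. The lower bounds are also lower bounds for black hole production, if cosmic censorship holds. They use only the sources inside the domain, so they remain valid for toroidal extra dimensions much larger than $r_0$, even when $b$ exceeds the compactification radius.

Two further limits on the physical interpretation follow from estimates that we have not proved. First, at finite $\gamma$ the core and the field at distance $b$ have longitudinal widths $R/\gamma$ and $b/\gamma$. We expect corrections controlled by the compactness $G_Dm/R^{n+1}$ and by the product of these widths, which falls as $s^{-2/3}$ at $b\sim b_*$. Second, the part of the Coulomb field inside the surface contains of order $(q^2/\hbar)(r/b)^2$ equivalent photons. The classical description should therefore hold only up to $b\sim r|q|/\sqrt\hbar$. It requires $q^2/\hbar=Z^2\alpha\gg1$, which is satisfied by heavy ions and larger charged bodies but not by protons or quarks, and we make no prediction for LHC rates. Describing the transition to the single photon regime remains an open problem.

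\end{document}
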